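\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cohd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}

\title[Period-index in top cohomology via the Brauer group]
{Period-index in top cohomology over semiglobal fields via the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

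\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dijols, Parimala, Ramdorai and Ure on
period and index in the top cohomology of a semiglobal field. The proof reduces
to Brauer classes over the maximal unramified extension of the base field, and
it needs neither patching nor the norm residue theorem. It splits any finite
set of top cohomology classes by adjoining a single radical.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $m$ a positive integer that is invertible in $F$. For
$r\in\Z$, we write $H^i(F,\mu_m^{\otimes r})$ for Galois cohomology with
coefficients in the $r$-th tensor power of the module of $m$-th roots of unity.
An extension $E/F$ \emph{splits} a class $\xi$ in this group if the restriction
$\xi_E$ is zero. The \emph{period} $\per(\xi)$ is the order of $\xi$, and the
\emph{index} $\ind(\xi)$ is the greatest common divisor of the degrees of the
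finite extensions that split it. Restriction followed by corestriction shows
that $\per(\xi)$ divides $\ind(\xi)$.

For Brauer classes over a number field the two invariants coincide. Moreover,
by Tate's common slot lemma \cite{Tate}, finitely many symbols in
$H^2(F,\mu_m^{\otimes 2})$ over such a field share a splitting field of degree
$m$. Both statements have counterparts over a \emph{semiglobal field}, by which
we mean a finitely generated extension $F$ of transcendence degree one of a
complete discretely valued field $K$. Index bounds for higher cohomology over
these fields were obtained by Harbater, Hartmann and Krashen \cite{HHK}.

Suppose that the residue field $k$ of $K$ has cohomological dimension $n$ and
that $m$ is invertible in $k$. The \emph{top cohomology} of $F$ then lies in
degree $n+2$. For prime $m$, Gosavi \cite{Gosavi} bounded the index in this
degree by $m^2$ if $m$ is odd and by $8$ if $m=2$. Dijols, Parimala, Ramdorai
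and Ure proved a common slot lemma for symbols of degree $n+2$
\cite[Theorem 4.3]{DPRU}, and deduced their main theorem: every class in
$H^{n+2}(F,\mu_m)$ has index at most $m$ \cite[Theorems 4.7 and 4.8]{DPRU}.

We obtain these results together in Theorem \ref{thm:main}: any finite subset
of $H^{n+2}(F,\mu_m^{\otimes r})$ is split by an extension $F(\sqrt[m]{f})$ of
degree $m$. For composite $m$, the bound $m$ does not by itself determine the
index of a class of smaller order. A few more lines give
$\ind(\xi)=\per(\xi)$ for these classes too (Theorem \ref{thm:perind}).

The proof in \cite{DPRU} takes $m$ prime, adjoins $\mu_m$, and writes the class
as a sum of symbols by the norm residue theorem. It splits the symbols locally
and applies a local-global principle in degree $n+2$ that comes from patching.
It then descends to $F$ by a norm construction on a Galois-equivariant model,
and ends with an induction on the prime factors of $m$. We replace these steps
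by one observation. If $K'$ is the maximal unramified extension of $K$, a top
cohomology class of $F$ is a class of degree $n$ for $\Gal(K'/K)$ with
coefficients in a finite group of Brauer classes of $FK'$. To split it, one
only has to split these coefficients. This is a problem in degree two, over a
field that contains $\mu_m$, and it is no harder for composite $m$ than for
prime $m$. The geometric input is resolution of singularities for surfaces, as
in \cite{DPRU}, and classical facts from Grothendieck's \emph{Le groupe de
Brauer}. Not even the Merkurjev--Suslin theorem is needed.

Both halves of the argument have predecessors. The description of top
cohomology is a standard consequence of the Hochschild--Serre spectral
sequence. It was used by Jannsen \cite[\S 1]{Jannsen} for Hasse principles and,
with a Brauer group as the coefficient module, by Izquierdo
\cite[\S 4.1.3]{Izquierdo} for vanishing theorems. Our way of splitting
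ramification is Saltman's \cite{Saltman}, and the function $f$ is chosen as in
the proof of \cite[Theorem 4.3]{DPRU}. The closest results on Brauer groups are
those of Colliot-Th\'el\`ene, Ojanguren and Parimala \cite{CTOP} for strictly
henselian local surfaces, and the strong linkage theorem of Becher and Gupta
\cite{BG}, which covers semiglobal fields with algebraically closed residue
field. We need the radicand to lie in $F$ and not just in $FK'$, so we prove
the splitting statement in full. Our contribution is to notice that this can be
arranged, and that it then settles the problem for every $n$.

Section \ref{sec:prelim} describes the top cohomology and lists the facts about
Brauer groups and models that we quote. Section \ref{sec:local} contains the
one local computation. The theorems are proved in Section \ref{sec:main}, and
Section \ref{sec:open} records a question that the method suggests.

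\section{Preliminaries}\label{sec:prelim}

From now on $K$ is a complete discretely valued field with valuation ring
$\OO$ and residue field $k$. Let $K'$ be its maximal unramified extension and
put $G=\Gal(K'/K)$, which is also the absolute Galois group of $k$. The
valuation ring $\OO'$ of $K'$ is a henselian discrete valuation ring with
separably closed residue field. For a $K$-algebra $E$ and an $\OO$-scheme $X$
we put
\[
E'=E\otimes_K K',\qquad X'=X\times_{\OO}\OO'.
\]
If $E$ is a field in which $K$ is algebraically closed, then $E'$ is a field.
Whenever $E'$ is a field, it is Galois over $E$ with group $G$. The $d$-torsion
subgroup of an abelian group $N$ is denoted by $N[d]$.

\subsection{Cohomological dimension}

\begin{lemma}\label{lem:top}
Let $m$ be invertible in $k$, let $M=\mu_m^{\otimes r}$, and suppose that
$\cohd_\ell(k)\le n$ for all primes $\ell\mid m$. Let $F$ be a semiglobal field
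over $K$ such that $F'$ is a field. Then $\cohd_\ell(F')\le 2$ for all primes
$\ell\mid m$, and
\[
H^{n+2}(F,M)\cong H^n\bigl(G,H^2(F',M)\bigr).
\]
The isomorphism commutes with restriction to any finite extension $L/F$ such
that $L'$ is a field.
\end{lemma}

\begin{proof}
The absolute Galois group of $K'$ is the inertia group of $K$. For
$\ell\ne\chr(k)$ its Sylow $\ell$-subgroups are isomorphic to $\Z_\ell$, so
$\cohd_\ell(K')=1$. As $F'/K'$ has transcendence degree one,
$\cohd_\ell(F')\le2$ by \cite[II, \S4.2, Proposition 11]{Serre}. In the
Hochschild--Serre spectral sequence
\[
E_2^{i,j}=H^i\bigl(G,H^j(F',M)\bigr)\Longrightarrow H^{i+j}(F,M),
\]
all terms with $i>n$ or $j>2$ therefore vanish. So only $E_2^{n,2}$ can
contribute in total degree $n+2$, and no nonzero differential enters or leaves
it. The last assertion is the functoriality of the spectral sequence.
\end{proof}

The $G$-module $H^2(F',M)$ is discrete and torsion, so it is the union of its
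finite $G$-submodules. Since cohomology commutes with direct limits
\cite[I, \S2.2]{Serre}, the lemma gives
\begin{equation}\label{eq:limit}
H^{n+2}(F,M)\cong\varinjlim_B H^n(G,B),
\end{equation}
where $B$ runs over the finite $G$-submodules of $H^2(F',M)$.

\subsection{Brauer groups and residues}

We write $\Br(X)=H^2_{\text{\'et}}(X,\mathbb{G}_m)$. This group is zero for a
strictly henselian local ring. We use the following standard facts, in which
$d$ is a positive integer.

\begin{itemize}
\item[(B1)] \emph{Purity} \cite[II, 1.8, 2.2 and 2.3]{Gro}. If $X$ is a regular
integral noetherian scheme of dimension at most two with function field $E$,
then $\Br(X)$ injects into $\Br(E)$. Its image is the intersection of the
groups $\Br(\OO_{X,P})$ over the points $P$ of codimension one.

\item[(B2)] \emph{Residues} \cite[\S3]{CT}. Let $R$ be a discrete valuation
ring containing $1/d$, with fraction field $E$ and residue field $\kappa$. The
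residue map $\partial_R\colon\Br(E)[d]\to H^1(\kappa,\Z/d)$ has kernel
$\Br(R)[d]$. If $R\subset R_1$ is an extension of discrete valuation rings with
ramification index $e$, fraction field $E_1$ and residue field $\kappa_1$, then
\[
\partial_{R_1}(\alpha_{E_1})=e\cdot\partial_R(\alpha)_{\kappa_1}.
\]

\item[(B3)] \emph{Symbols} \cite[Chapters 4 and 7]{GS}. Let $S$ be a regular
domain containing $1/d$ and a fixed primitive $d$-th root of unity. Units $a,b$
of $S$ define a cyclic algebra of degree $d$, with class $(a,b)\in\Br(S)[d]$.
The pairing is bimultiplicative, and $(a,-a)=0$. For a discrete valuation as in
(B2), the residue of $(u,t)$, with $u$ a unit and $t$ a uniformizer, is the
class of $u^{\pm1}$ in
$\kappa^\times/\kappa^{\times d}\cong H^1(\kappa,\Z/d)$.
\end{itemize}

\subsection{Models and a local-global principle}\label{sec:models}

A \emph{regular model} of a semiglobal field $F$ is a regular integral scheme
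$\X$, flat and projective over $\OO$, with function field $F$. A reduced
divisor $D$ on $\X$ has \emph{normal crossings} if, at each of its closed
points, it has equation $x$ or $xy$ for some regular system of parameters
$x,y$. The finitely many points of the second kind are the \emph{nodes} of $D$.
Regular models exist \cite{Lip78}, and after finitely many blow-ups of closed
points the reduced total transform of a given divisor has normal crossings
\cite[p.~193]{Lip75}.

The projection $\X'\to\X$ is an inverse limit of finite \'etale covers. Hence
it preserves the codimension of points, and regular systems of parameters pull
back to regular systems of parameters. In particular $\X'$ is regular, and if
$D$ has normal crossings then so does $D'$, with nodes the points above the
nodes of $D$. If $F'$ is a field, then $\X'$ is integral with function field
$F'$.

\begin{thm}[Artin, Grothendieck]\label{thm:artin}
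If $Y$ is a regular integral scheme of dimension two, flat and proper over a
henselian discrete valuation ring with separably closed residue field, then
$\Br(Y)=0$.
\end{thm}

See \cite[III, 3.1 and 5.8]{Gro} or \cite[Corollary 1.10]{CTOP}. We only need
$\Br(Y)[d]=0$ for $d$ invertible on $Y$, which comes directly from proper base
change. Indeed, if $Y_0$ is the closed fiber, then
$H^2(Y,\mu_d)=H^2(Y_0,\mu_d)=\Pic(Y_0)/d$. Line bundles lift from $Y_0$ to $Y$
\cite[21.9.12]{EGA}, so the cokernel $\Br(Y)[d]$ of $\Pic(Y)\to H^2(Y,\mu_d)$
is zero.

\begin{cor}\label{cor:lgp}
Let $L$ be a semiglobal field over $K$ such that $L'$ is a field, and let $d$
be invertible in $k$. Suppose that $\alpha\in\Br(L')[d]$ has zero residue at
every discrete valuation ring $R\supset\OO'$ with fraction field $L'$. Then
$\alpha=0$.
\end{cor}

\begin{proof}
Let $\Y$ be a regular model of $L$. By (B1) and (B2), $\alpha$ lies in
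$\Br(\Y')$, which is zero by Theorem \ref{thm:artin}.
\end{proof}

\section{Complete regular local rings of dimension two}\label{sec:local}

Let $A$ be a complete regular local ring of dimension two with separably closed
residue field and regular parameters $x,y$, and let $d$ be invertible in $A$.
By Hensel's lemma, $A$ contains a primitive $d$-th root of unity and every unit
of $A$ is a $d$-th power. The following lemma is well known (compare
\cite[Proposition 1.2]{Saltman}), and we include a direct proof.

\begin{lemma}\label{lem:local}
The group $\Br(A[1/xy])[d]$ is generated by the symbol $(x,y)$, and
$\Br(A[1/x])[d]=0$.
\end{lemma}

\begin{proof}
The ring $A_1=A[z]/(z^d-x)$ is complete regular local, with parameters $z,y$
and the same residue field as $A$. Thus $\Br(A_1)=0$. Put $S=A[1/xy]$ and
$S_1=A_1[1/xy]$, and let $\alpha\in\Br(S)[d]$.

On $\Spec A_1$, the class $\alpha_{S_1}$ can have nonzero residues only along
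$z=0$ and $y=0$. The first residue vanishes by (B2), as the ramification index
is $d$. For the second, let $\kappa$ be the fraction field of the discrete
valuation ring $A/yA$. The group
$H^1(\kappa,\Z/d)\cong\kappa^\times/\kappa^{\times d}$ is cyclic of order $d$,
generated by $x$. Since $x$ is a $d$-th power in $A_1/yA_1$, this residue also
vanishes. By (B1), $\alpha_{S_1}$ lies in $\Br(A_1)=0$.

The extension $S_1/S$ is Galois with cyclic group $\Gamma$, and $\Pic(S_1)=0$
because $A_1$ is factorial. By the Hochschild--Serre spectral sequence for
$\mathbb{G}_m$, the class $\alpha$ therefore comes from
$H^2(\Gamma,S_1^\times)\cong S^\times/N_{S_1/S}(S_1^\times)$. In other words,
$\alpha=(x,b)$ for some $b\in S^\times$. Writing $b=u(-x)^iy^j$ with
$u\in A^\times$, we get $\alpha=j(x,y)$ from (B3).

If $\alpha$ lies in the subgroup $\Br(A[1/x])$, then its residue $x^{\pm j}$
along $y=0$ is trivial. So $d\mid j$ and $\alpha=0$.
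\end{proof}

\section{The main theorems}\label{sec:main}

We first split Brauer classes of $F'$ by a radical defined over $F$. This is
possible because the radicand depends only on a divisor containing the
ramification, and such a divisor can be chosen over $\OO$.

\begin{prop}\label{prop:brauer}
Let $F$ be a semiglobal field over $K$ such that $F'$ is a field. Let $d$ be
invertible in $k$ and let $B\subset\Br(F')[d]$ be a finite set. Then there is
$f\in F^\times$ such that $L=F(\sqrt[d]{f})$ has degree $d$ over $F$, and $L'$
is a field that splits every element of $B$.
\end{prop}

\begin{proof}
Take a regular model $\X$ of $F$. The elements of $B$ have nonzero residues
along only finitely many prime divisors of $\X'$. Choose a nonempty reduced
divisor $D$ on $\X$ that contains their images. By (B1) and (B2),
\[
B\subset\Br(\X'\setminus D').
\]
After blowing up $\X$ and replacing $D$ by its reduced total transform, we may
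assume that $D$ has normal crossings.

Choose a finite set of closed points of $D$ that contains the nodes and meets
every component. As $\X$ is projective over $\OO$, this set lies in an affine
open subset. The ideal of $D$ in the resulting semilocal ring is invertible,
hence principal. Let $f\in F^\times$ be a generator. Then $f$ is a local
equation for $D$ at every node and every generic point of $D$. By
\S\ref{sec:models}, the same holds for $D'$. In particular, $T^d-f$ is
irreducible over $F'$, by Eisenstein's criterion at a generic point of $D'$. So
$L=F(\sqrt[d]{f})$ has degree $d$ and $L'$ is a field.

Let $\alpha\in B$, and let $R\supset\OO'$ be a discrete valuation ring with
fraction field $L'$ and valuation $w$. By Corollary \ref{cor:lgp}, it is enough
to show that $\partial_R(\alpha_{L'})=0$. Since $\X'$ is proper over $\OO'$,
the ring $R$ dominates $\OO_{\X',P}$ for some point $P$.

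\smallskip\noindent
\textbf{Case 1: $P$ is not on $D'$.} Then $\alpha\in\Br(\OO_{\X',P})$, so
$\alpha_{L'}\in\Br(R)$.

\smallskip\noindent
\textbf{Case 2: $P$ is a generic point of $D'$.} Then $f$ is a uniformizer of
$\OO_{\X',P}$. The ramification index of $R$ over this ring is
$w(f)=d\,w(\sqrt[d]{f})$, so the residue vanishes by (B2).

\smallskip\noindent
\textbf{Case 3: $P$ is a closed point of $D'$.} The residue field at $P$ is
finite over that of $\OO'$, hence separably closed. So Lemma \ref{lem:local}
applies to the completion $A$ of $\OO_{\X',P}$. Choose regular parameters $x,y$
at $P$ such that $D'$ has equation $t=x$ or $t=xy$. The local inclusion
$\OO_{\X',P}\subset R$ extends to the completions and gives a homomorphism
$A[1/t]\to L'_w$, where $L'_w$ is the completion of $L'$ at $w$. The class
$\alpha_{L'_w}$ is the image of the pullback of $\alpha$ to $A[1/t]$.

If $t=x$, this pullback is zero. If $t=xy$, then $P$ is a node, so $-xy=uf$
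with $u\in A^\times=A^{\times d}$. The pullback is then a multiple of
\[
(x,y)=(x,-xy)=(x,f),
\]
and $f$ is a $d$-th power in $L'$. In both cases $\alpha_{L'_w}=0$. By (B2),
completion does not change the residue, so $\partial_R(\alpha_{L'})=0$.
\end{proof}

The next theorem contains both the common slot lemma of \cite{DPRU} (take
$r=n+2$ and a set of symbols) and its main theorem (take $r=1$ and a single
class). The hypothesis on $k$ holds in particular when $\cohd(k)=n$.

\begin{thm}\label{thm:main}
Let $F$ be a semiglobal field over $K$, let $m$ be a positive integer
invertible in $k$, and let $r\in\Z$. Suppose that $\cohd_\ell(k)\le n$ for all
primes $\ell\mid m$. Then every finite set
$\mathcal{S}\subset H^{n+2}(F,\mu_m^{\otimes r})$ is split by an extension
$L=F(\sqrt[m]{f})$ of degree $m$. In particular, the index of every class in
this group divides $m$.
\end{thm}

\begin{proof}
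Replace $K$ by its algebraic closure in $F$. This is again a complete
discretely valued field. Its residue field is finite over $k$, so the
hypotheses are preserved. Now $F'$ is a field.

Put $M=\mu_m^{\otimes r}$. By \eqref{eq:limit}, $\mathcal{S}$ lies in the image
of $H^n(G,B)$ for some finite $G$-submodule $B$ of $H^2(F',M)$. A primitive
$m$-th root of unity in $K'$ identifies the abelian group $H^2(F',M)$ with
$\Br(F')[m]$, compatibly with field extensions. Proposition \ref{prop:brauer}
thus gives $L=F(\sqrt[m]{f})$ of degree $m$ such that $L'$ is a field and the
restriction $B\to H^2(L',M)$ is zero. The induced map
\[
H^n(G,B)\longrightarrow H^n\bigl(G,H^2(L',M)\bigr)\cong H^{n+2}(L,M)
\]
is then zero as well. By Lemma \ref{lem:top}, its image contains $\xi_L$ for
every $\xi\in\mathcal{S}$.
\end{proof}

This completes the proof of the results of \cite{DPRU} quoted in the
introduction. To treat a class whose order $d$ is a proper divisor of $m$, we
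divide its coefficients by $d$ before applying the proposition.

\begin{thm}\label{thm:perind}
Under the hypotheses of Theorem \ref{thm:main}, a class
$\xi\in H^{n+2}(F,\mu_m^{\otimes r})$ of period $d$ is split by an extension
$F(\sqrt[d]{f})$ of degree $d$. Hence $\ind(\xi)=\per(\xi)$.
\end{thm}

\begin{proof}
As before, we may assume that $F'$ is a field, and we put
$M=\mu_m^{\otimes r}$. Let $\chi\colon G\to(\Z/m^2)^\times$ be the cyclotomic
character. For an extension $E/K$ such that $E'$ is a field, let $N_E$ be the
group $\Br(E')[m^2]$ with its natural $G$-action multiplied by $\chi^{r-1}$.
Since $H^2(E',M)=\Br(E')[m]\otimes\mu_m^{\otimes(r-1)}$, a primitive $m$-th
root of unity identifies the $G$-modules $H^2(E',M)$ and $N_E[m]$, naturally in
$E$.

By \eqref{eq:limit}, $\xi$ is the image of some $\eta\in H^n(G,B)$ with
$B\subset N_F[m]$ finite. As $d\xi=0$, we may enlarge $B$ so that $d\eta=0$.
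The Kummer sequence embeds $\Br(F')/d$ in $H^3(F',\mu_d)$, which is zero by
Lemma \ref{lem:top}. So each element of $B$ is $d$ times an element of $N_F$.
Choosing one such element for each, and taking the $G$-submodule they generate,
we obtain a finite $G$-submodule $C\subset N_F$ with $dC=B$.

Apply Proposition \ref{prop:brauer} to $C[d]$, and let $L=F(\sqrt[d]{f})$ be
the resulting field. The restriction $C\to N_L$ vanishes on the kernel of the
surjection $d\colon C\to B$. Hence there is a $G$-homomorphism
$\varphi\colon B\to N_L$ with
\[
\beta_{L'}=\varphi(d\beta)\qquad\text{for all }\beta\in C.
\]
Since $mB=0$, the map $\varphi$ takes values in $N_L[m]=H^2(L',M)$. Since
$B\subset C$, the restriction $B\to H^2(L',M)$ is multiplication by $d$
followed by $\varphi$. Therefore $\xi_L=\varphi_*(d\eta)=0$.
\end{proof}

\section{Open questions}\label{sec:open}

The reduction to $K'$ is not limited to curves. Let $F/K$ be finitely generated
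of transcendence degree $s$, with $K$ algebraically closed in $F$. With $k$ and
$M$ as in Lemma \ref{lem:top}, the same proof gives
\[
H^{n+s+1}(F,M)\cong H^n\bigl(G,H^{s+1}(F',M)\bigr).
\]
Theorem \ref{thm:main} would therefore extend to $F$, in degree $n+s+1$, given
a positive answer to the following question. We do not pursue it here.

\begin{ques}
Let $s\ge2$ and let $m$ be invertible in $k$. Given a finite subset of
$H^{s+1}(F',\mu_m)$, is there $f\in F^\times$ such that $F'(\sqrt[m]{f})$ has
degree $m$ over $F'$ and splits this subset?
\end{ques}

The valuation on $K$ is essential to our argument, through Theorem
\ref{thm:artin}. The method therefore does not address
\cite[Conjecture 5.1]{DPRU}, which concerns indices in top cohomology for
curves over a general base field.

\end{document}
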